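\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{definition}{\medskip\par\noindent{\bf Definition.}\enspace}{\medskip\par}
\newenvironment{remark}{\medskip\par\noindent{\bf Remark.}\enspace}{\medskip\par}
\newcommand{\M}{{\bf M}}
\newcommand{\calm}{{\cal M}}
\newcommand{\dv}{\mathord{\div}}
\newcommand{\pf}[1]{\medskip\par\noindent Proof of #1.\enspace}
\newcommand{\enp}[1]{{\sl Q.E.D.}(#1)\medskip\par}

\title{A Short Proof of Ajtai's Lower Bounds for RAMs and Quantifier Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}
Let $\M_d$ be the set of words of length $n=2^d$, equipped with the arithmetic
and bitwise instructions of a RAM, including multiplication and division.
Ajtai constructed a term $F(x,y)$ with the following property. If terms $G_d$
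satisfy $G_d(y)=0\leftrightarrow\exists x\,F(x,y)=0$ in $\M_d$, then the depth
of $G_d$ is infinitely often at least $\varepsilon(\log\log n)^{1/2}$. We give a
short proof of this theorem, which also raises the bound to
$\varepsilon(\log n)^{1/2}$. An explicit equation simulates every existential
formula at a small cost in word length, and the rest is a diagonalization
against space bounded Turing machines.

As a consequence there is a constant time test on pairs of words $x,a$ such that
a RAM program which decides from $a$ whether some $x$ passes the test needs time
$\varepsilon(\log n)^{1/2}/\log\log n$ for infinitely many $n$.

\section{Introduction}

\subsection{Motivation and earlier work}

Suppose that a constant number of machine instructions suffice to test whether a
word $x$ solves a problem with parameter $a$. How many are needed to find out
whether there is a solution? When multiplication, division and the bitwise
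operations are all available, it is not obvious that the answer is unbounded.
Ajtai proved this in \cite{Ajt12}. In \cite{Ajt13} he obtained the lower bound
$\varepsilon(\log\log n)^{1/2}$ on the depth of a deciding term, together with a
corresponding bound for RAMs. We know of no other proof of these results.

The argument of \cite{Ajt13} has three parts, called collapsing, simulation and
diagonalization, and all three are carried out with first-order formulas over
words. Most of the work goes into an existential formula which decodes and
evaluates an arbitrary circuit. This requires existential definitions of vector
operations, of Turing machine histories, of rearrangements of digits and of RAM
computations. The quantifier patterns of the simulating formulas must also be
controlled.

We keep the three parts and make two changes. First, no formula has to decode
anything. The wiring of the formula to be simulated is prepared outside the
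structure, as a few multipliers and masks, and is handed to one fixed equation as
its parameter (Lemma~\ref{universal}). Second, we diagonalize against Turing
machines, so there are no quantifier patterns to follow.

The ingredients have the following sources. Collapsing an unbounded number of
alternations in order to contradict a space hierarchy is the method of Fortnow's
lower bound for satisfiability \cite{For}, which builds on Kannan \cite{Kan}.
Ajtai already points out the kinship of his proof with \cite{For}. The repeated
subdivision of a computation is due to Nepomnja\v{s}\v{c}i\u{\i} \cite{Nep}.
Using determinism to spend only one quantifier block on each subdivision is an
idea of Fortnow and van Melkebeek \cite{FvM}. Spacing out digits so that one
multiplication yields many separate products is used in \cite{Ajt13}, and earlier
in work on universal Diophantine equations, see Jones \cite{Jon}. Our spacing is
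a Sidon set in the manner of Erd\H{o}s and Tur\'an \cite{ET}. Moving fields by
a multiplication and a mask is familiar from Fredman and Willard \cite{FW}.

Apart from textbook facts we need only that division can be done in logarithmic
space. This is a theorem of Chiu, Davida and Litow \cite{CDL}, see also
\cite{BCH,HAB}. Their work was applied to time-space tradeoffs in \cite{AKRRV}.
We include a short proof of it. No result of \cite{Ajt12} or \cite{Ajt13} is used.

\subsection{The statement of the results}

We start with RAMs. As in \cite{Ajt13}, the machine $N_n$ has $2^n$ memory cells
of $n$ bits each. Its finite instruction set does not depend on $n$. It consists
of the word operations defined below and of read, write, control transfer,
input/output and halt instructions. A program is a sequence of instruction codes,
placed at the beginning of an otherwise zero memory. All logarithms have base $2$.

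\begin{theorem}\label{ram}
There are an $\varepsilon>0$ and a program $P$, which computes a value
$P_n(x,a)\in\{0,1\}$ on $N_n$ in constant time and memory, such that the following
holds. Suppose that for all sufficiently large $n=2^d$ and all $a<2^n$, the program
$Q_n$, running on $N_n$ with input $a$, decides whether there is an $x<2^n$ with
$P_n(x,a)=0$. Then for infinitely many $n$ the length or the worst case running
time of $Q_n$ exceeds $\varepsilon(\log n)^{1/2}/\log\log n$.
\end{theorem}

If $Q_n$ does not depend on $n$, this is a lower bound on the running time.

\begin{definition}
1. Let $n=2^d$. The structure $\M_d$ has universe $\{0,\dots,2^n-1\}$. Its
language $\calm$ has equality and the following operations:
the constants $0,1,n$ and $-1=2^n-1$;
addition and multiplication modulo $2^n$;
${\bf p}(u)=\min\{2^u,2^n-1\}$;
$\dv(u,v)=\lfloor u/v\rfloor$, where $\dv(u,0)=0$;
$\min$ and $\max$;
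the bitwise conjunction $u\cap v$;
and the bitwise negation ${\cal N}(u)$.
Subtraction and bitwise disjunction are terms of $\calm$, and $u<v$ abbreviates
$\max(u,v)\ne u$.

2. Terms and quantifier-free formulas are regarded as trees. The length of such
a tree is the number of its nodes, and the depth is its height.

3. A sequence of terms $G_d(y)$ of $\calm$ {\it decides} the term $F(x,y)$ if for
all sufficiently large $d$
\begin{equation}\label{decides}
\M_d\models\forall y\,[\,G_d(y)=0\leftrightarrow\exists x\,F(x,y)=0\,].
\end{equation}
\end{definition}

The main result is the following.

\begin{theorem}\label{main}
There are an $\varepsilon>0$ and a term $F(x,y)$ of $\calm$ such that, if the
sequence $G_d$ decides $F$, then for infinitely many $d$ the depth of $G_d$ is
at least $\varepsilon d^{1/2}=\varepsilon(\log n)^{1/2}$.
\end{theorem}

No uniformity is assumed of the sequence $G_d$. Every quantifier-free formula is
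equivalent to an equation $\tau=0$, where $\tau$ is obtained by the replacements
\begin{equation}\label{toterm}
(u=v)\mapsto u-v,\qquad \wedge\mapsto\max,\qquad \vee\mapsto\min,\qquad
\neg\mapsto 1-\min(1,\cdot\,).
\end{equation}
Length and depth grow by at most a constant factor. So Theorem~\ref{main} can
also be stated in terms of quantifier elimination.

\begin{theorem}\label{qe}
There are an $\varepsilon>0$ and an existential formula $\psi(y)$ of $\calm$ with
one quantifier such that, if $\psi$ is equivalent in $\M_d$ to a quantifier-free
formula $\psi_d$ of $\calm$ for all sufficiently large $d$, then for infinitely
many $d$ the depth of $\psi_d$ is at least $\varepsilon d^{1/2}$.
\end{theorem}

The next theorem is a by-product of the construction of $F$.

\begin{theorem}\label{np}
For the same term $F$ it is $NP$-complete to decide, given a word $a$ of length
$2^d$, whether $\M_d\models\exists x\,F(x,a)=0$.
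\end{theorem}

Theorem~\ref{ram} implies Theorems 1 and 2 of \cite{Ajt13}. Theorems \ref{main}
and \ref{qe} imply Theorems 3 and 4 there. In each of these bounds $\log n$ takes
the place of $\log\log n$. Theorem~\ref{np} gives Theorem 5 of \cite{Ajt13}.

\section{Sketch of the proof of Theorem \ref{main}}

The equation $F(x,y)=0$ will be universal in the following sense. An existential
formula of length $s$ over $\M_d$, with free variable $w$, is equivalent to
$\exists x\,F(x,b+w)=0$ over $\M_e$, where $b$ is a suitable word and
$e=d+O(\log(sd))$. Assume that terms $G_d$ of depth $o(\sqrt d)$ decide $F$.
Then the formula is also equivalent to $G_e(b+w)=0$.

We consider Turing machines with inputs of length $m=2^{k^2}$. The input contains
all the terms $G_d$ that we need. We will have $d=O(k^2)$, so these terms have
depth $o(k)$ and length $2^{o(k)}$.

{\it Collapsing.} One block of quantifiers turns a formula about $t$ steps of a
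computation into a formula about $mt$ steps. Eliminating the block increases $d$
by at most $k$. After $k$ rounds we reach $m^k=2^{k^3}$ steps, while $d$ is still
$O(k^2)$. Thus the outcome of a computation in space $k^3/2$ can be found in time
polynomial in $m$.

{\it Simulation.} The outcome of a polynomial time computation is expressed by an
existential formula, hence by a single value $G_e(b)$ with $e=O(k^2)$. This value
can be computed with $O(k^2)$ space for each of the $o(k)$ levels of $G_e$, that
is, in space $o(k^3)$.

{\it Diagonalization.} The two parts together give a machine which, in space
$o(k^3)$, finds out its own answer and gives the opposite one.

\section{Existential formulas and a universal equation}

\begin{definition}
A {\it formula over} $\M_d$ is a quantifier-free formula of $\calm$ in which
arbitrary elements of $\M_d$ may occur as constants. Each occurrence of a
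constant counts as one node. Algorithms receive terms and formulas as lists of
nodes with pointers, and constants in binary.
\end{definition}

\begin{lemma}\label{universal}
There are a term $F(x,y)$ of $\calm$ and a constant $c$ with the following
property. Let $d\ge2$, let $\varphi(\vec x,w)$ be a formula over $\M_d$ of length
$s$, and let $e\ge d+c\log(sd)$. Then there is a $b\in\M_e$ such that for all
$a\in\M_d$
$$\M_d\models\exists\vec x\,\varphi(\vec x,a)\quad\mbox{iff}\quad
\M_e\models\exists x\,F(x,b+a)=0 .$$
The word $b$ can be computed from $\varphi,d,e$ in space $O(e)$ and time $2^{O(e)}$.
\end{lemma}

\pf{Lemma \ref{universal}}
Let $n=2^d$ and $E=2^n-1$. In the first three steps all arithmetic is done in the
natural numbers, without reduction.

\smallskip
{\it Step 1. A system of equations.}
By (\ref{toterm}) we may take $\varphi$ to be $\tau=0$. Introduce a variable for
the value of each inner node of $\tau$. Require that the root has value $0$, and
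that $x_i\cap E=x_i$ for each $x_i$ in $\vec x$. If a node has operands $u,v\le E$,
then its value is the only $z$ for which the corresponding equations below are
solvable. Here $u',v',h,h_i$ are new unknowns.
$$\begin{array}{ll}
+,\ \times,\ \cap: & z=(u+v)\cap E,\quad z=(uv)\cap E,\quad z=u\cap v,
 \quad\mbox{respectively};\\[2pt]
{\cal N}: & z+u=E;\\[2pt]
\min: & z+u'=u,\quad z+v'=v,\quad u'v'=0;\\[2pt]
\max: & u+u'=z,\quad v+v'=z,\quad u'v'=0;\\[2pt]
\dv: & h=\min(v,1),\quad hu=zv+u',\quad u'+v'+h=v,\quad hz=z;\\[2pt]
{\bf p}: & \min(u,n)=\sum_{i=0}^d2^ih_i,\quad h_i\cap1=h_i\ \ (0\le i\le d),\\[2pt]
 & z=\min\bigl(E,\ \prod_{i=0}^d(1+(2^{2^i}-1)h_i)\bigr).
\end{array}$$
The last product equals $2^{\min(u,n)}$. In the equations for $\dv$ and ${\bf p}$,
each minimum is to be replaced by the equations for $\min$, which are valid for
all natural numbers.

Now give a variable to every constant and every intermediate result, and write a
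plain equality $u=v$ as $u\cap u=v$. We get a system of equations of the forms
$$z_i+z_j=z_l,\qquad z_iz_j=z_l,\qquad z_i\cap z_j=z_l .$$
After padding, it has $r$ equations and $r$ variables $z_0,\dots,z_{r-1}$, where
$r=O(sd)$. The variable $z_0$ has the value $a$, some variables have prescribed
values at most $E$, and the others are unknowns. By copying a factor if necessary
we arrange that $i\ne j$ in every product. We also let $z_1$ be a variable with
prescribed value $1$ which occurs in no equation.

Every solution of the system gives an $\vec x$ with $\M_d\models\varphi(\vec x,a)$.
Conversely, the list above shows that every such $\vec x$ gives a solution with
all $z_i<2^{2n}$. From now on we consider only assignments obeying this bound.

\smallskip
{\it Step 2. One squaring gives all products.}
Put
$$B=2^{4n+2},\qquad R=4r^3,\qquad p_i=i+2ri^2,\qquad
Z=\sum_{i<r}z_iB^{p_i},\qquad W=Z^2 .$$
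For $i,j<r$ the number $p_i+p_j$ is less than $R-1$. Its remainder and quotient
modulo $2r$ are $i+j$ and $i^2+j^2$, so it determines $\{i,j\}$. Let $W[p]$ denote
the digit of $W$ in position $p$ in base $B$. Since $2z_iz_j<B/2$, we have
$W[2p_i]=z_i^2$ and $W[p_i+p_j]=2z_iz_j$ for $i\ne j$, and all other digits are $0$.
In particular $W<B^R$, $W[R-1]=0$, and $W[p_1+p_i]=2z_i$ for $i\ne1$.

Rewrite the three kinds of equations as
$$2z_i+2z_j=2z_l\cap2z_l,\qquad 2z_iz_j+0=2z_l\cap2z_l,\qquad
2z_l+0=2z_i\cap2z_j .$$
Then equation number $t$, for $0\le t<r$, has the form
\begin{equation}\label{digits}
W[g_1(t)]+W[g_2(t)]=W[g_3(t)]\cap W[g_4(t)],
\end{equation}
where the positions $g_\nu(t)<R$ do not depend on the assignment.

\smallskip
{\it Step 3. Four multiplications align the digits.}
Put
$$K_\nu=\sum_{t<r}B^{(2t+1)R-g_\nu(t)}\quad(\nu=1,2,3,4),\qquad
H=\sum_{t<r}(B-1)B^{(2t+1)R}.$$
The number $K_\nu W$ is a sum of $r$ shifted copies of $W$. Copy number $t$ lies
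in the positions $[2tR,(2t+2)R)$, so the copies do not overlap. Hence all digits
of $K_\nu W$ are less than $B/2$, and its digit in position $(2t+1)R$ is
$W[g_\nu(t)]$. There are no carries between digits in $K_1W+K_2W$. Therefore the
$r$ equations (\ref{digits}) together are equivalent to
\begin{equation}\label{one}
(K_1W+K_2W)\cap H=(K_3W)\cap(K_4W)\cap H .
\end{equation}

{\it Step 4. The term $F$.}
Let $N=2^e$. For $y\in\M_e$ and $i=0,\dots,6$ let
$y_i=\dv(y,2^{iN/8})\cap(2^{N/8}-1)$. Since the word length is a constant symbol
of $\calm$, each $y_i$ is given by a term which does not depend on $e$. We define
$$F(x,y)=\bigl((y_1X+y_2X)\cap y_5\bigr)-\bigl((y_3X)\cap(y_4X)\cap y_5\bigr),
\qquad X=\bigl(y_0+(x\cap y_6)\bigr)^2 .$$
Let $C=\sum z_iB^{p_i}$, summed over the variables with prescribed values ($z_0$ is
not among them). Let $U=\sum(2^{2n}-1)B^{p_i}$, summed over the unknowns. The
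numbers $C+a$, $U$ and all numbers formed in (\ref{one}) are less than
$B^{2rR}\le2^{48nr^4}$. If $c$ is large enough then $48nr^4\le N/8$. So we may
define $b$ as the word whose eight blocks of $N/8$ bits are, from the lowest,
$$C,\ K_1,\ K_2,\ K_3,\ K_4,\ H,\ U,\ 0 .$$
Let $y=b+a$. Then $y_0=C+a$, and as $x$ ranges over $\M_e$, the number
$y_0+(x\cap y_6)$ ranges over exactly the codes $Z$ of the assignments considered
in Step 1. Nothing overflows on either side of the subtraction in $F$, so
$F(x,y)=0$ is equation (\ref{one}). This proves the equivalence.

The system is produced from $\varphi$ node by node. The word $b$ consists of
zeros, runs of ones and copies of the constants of $\varphi$, at places given by
the formulas above. All indices and places have $O(e)$ bits. So $b$ can be written
out in space $O(e)$, and hence in time $2^{O(e)}$.
\enp{Lemma \ref{universal}}

We use the Cook--Levin theorem in its usual logarithmic space form
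\cite[Chapter 8]{Pap}. For a polynomial time predicate and an input length $L$,
one can construct in space $O(\log L)$ a boolean formula of size $L^{O(1)}$, in
the input bits and some auxiliary variables, which is satisfiable in the
auxiliary variables exactly when the predicate holds. In terms of words it reads
as follows.

\begin{lemma}\label{cook}
Let $A(\Gamma,w)$ be a polynomial time predicate of a string $\Gamma$ and a
number $w$. From a string $\Gamma$ of length $2^\ell$, $\ell\ge1$, one can compute
in space $O(\ell)$ a formula $\varphi(\vec x,w)$ over $\M_{2\ell}$ of length
$2^{O(\ell)}$ such that, for all $w\in\M_{2\ell}$, $A(\Gamma,w)$ holds iff
$\M_{2\ell}\models\exists\vec x\,\varphi(\vec x,w)$.
\end{lemma}

\pf{Lemma \ref{cook}}
Write $w$ with $2^{2\ell}$ bits and substitute the bits of $\Gamma$ into the
boolean formula. Replace the $i$th bit of $w$ by $w\cap2^i=2^i$, and the $i$th
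auxiliary variable by $x_i=1$.
\enp{Lemma \ref{cook}}

\section{Collapsing and simulation}

In this section and the next we assume that the conclusion of Theorem~\ref{main}
fails for the term $F$ of Lemma~\ref{universal}, for every $\varepsilon>0$. For
each large $d$ fix a term $G_d$ of least depth satisfying (\ref{decides}). By our
assumption, and since no operation has more than two arguments,
\begin{equation}\label{small}
{\rm depth}(G_d)=o(\sqrt d\,),\qquad {\rm length}(G_d)=2^{o(\sqrt d\,)} .
\end{equation}

\begin{definition}
1. Turing machines are deterministic, with a read-only input tape and one binary
work tape. This restriction changes space bounds only by a constant factor.

2. For a large integer $k$ we write $m=2^{k^2}$ and $V=m^k=2^{k^3}$. A {\it table of
order} $k$ is a $0,1$-string of length $m$ which lists, in a fixed self-delimiting
format, the description of some Turing machine and the terms $G_d$ for
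$k^2\le d\le k^3$, followed by zeros.
\end{definition}

By (\ref{small}) the terms occupy $2^{o(k^{3/2})}$ bits. So any given machine
occurs in a table of order $k$, once $k$ is large enough.

\subsection{From space to polynomial time}

\begin{lemma}\label{collapse}
Let $f(\Gamma,u)$ be a polynomial time function such that, for every table
$\Gamma$ of large order $k$, the map $f_\Gamma=f(\Gamma,\cdot\,)$ sends
$\{0,\dots,V-1\}$ into itself. Then there is a polynomial time predicate $A$ such
that, for all tables of sufficiently large order, $A(\Gamma)$ holds iff
$f_\Gamma^{\,V}(0)=1$. Here the exponent denotes iteration.
\end{lemma}

\pf{Lemma \ref{collapse}}
In this proof $w[0],\dots,w[m]$ are the digits in base $V$ of a number
$w<V^{m+1}$. If $d\ge2k^2$ then $V^{m+1}\in\M_d$, and for $j\le m$ the digit $w[j]$
is the value in $\M_d$ of the term $\dv(w,{\bf p}(k^3j))\cap(V-1)$. With $k^3$ and
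$V-1$ as constants, this term has constant length. Call $w<V^{m+1}$ an
{\it $i$-chain} if
$$w[j+1]=f_\Gamma^{\,m^i}(w[j])\qquad\mbox{for all }j<m .$$
For each $u<V$ there is exactly one $i$-chain $x$ with $x[0]=u$, and it satisfies
$x[m]=f_\Gamma^{\,m^{i+1}}(u)$.

Let $d_i=c_0k^2+ik$ for $0\le i\le k$, where $c_0\ge2$ is a sufficiently large
integer depending only on $f$. For large $k$ all the terms $G_{d_i}$ are in the
table. For $i=0,\dots,k-1$ we compute a word $b_i\in\M_{d_i}$ such that for all
$w<V^{m+1}$
\begin{equation}\label{invariant}
w\mbox{ is not an $i$-chain}\quad\mbox{iff}\quad\M_{d_i}\models G_{d_i}(b_i+w)=0 .
\end{equation}

The statement ``$w$ is not a $0$-chain'' is a polynomial time predicate of $\Gamma$
and $w$. Apply Lemma~\ref{cook} to it, and then Lemma~\ref{universal} with $e=d_0$.
By (\ref{decides}) the resulting word $b_0$ satisfies (\ref{invariant}).

Suppose that $b_i$ has been computed. The set of $i$-chains is defined in
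$\M_{d_i}$ by the formula
$$\gamma_i(x)\ \equiv\ x<V^{m+1}\wedge G_{d_i}(b_i+x)\ne0 .$$
Consequently $w<V^{m+1}$ is not an $(i+1)$-chain iff
$$\M_{d_i}\models\exists j\,\exists x\,
\bigl(j<m\wedge\gamma_i(x)\wedge x[0]=w[j]\wedge x[m]\ne w[j+1]\bigr).$$
Since $d_i\le(c_0+1)k^2$, the formula in parentheses has length $s=2^{o(k)}$ by
(\ref{small}), uniformly in $i$. So for large $k$ we have
$c\log(sd_i)\le k=d_{i+1}-d_i$. Lemma~\ref{universal} with $e=d_{i+1}$, together
with (\ref{decides}), gives $b_{i+1}$.

Finally, $f_\Gamma^{\,V}(0)=1$ iff
$$\M_{d_{k-1}}\models\exists x\,\bigl(\gamma_{k-1}(x)\wedge x[0]=0\wedge x[m]=1\bigr).$$
One more application of Lemma~\ref{universal}, with $e=d_k$ and $a=0$, gives a
word $b$ such that this is equivalent to $\M_{d_k}\models G_{d_k}(b)=0$. We evaluate
$G_{d_k}(b)$ directly.

The algorithm applies Lemma~\ref{universal} $k+1$ times, always with $e=O(k^2)$, and
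evaluates one term of length at most $m$ on words of $2^{O(k^2)}$ bits. This takes
time $2^{O(k^2)}=m^{O(1)}$. Adding a clock makes the running time polynomial on all
other inputs as well.
\enp{Lemma \ref{collapse}}

\begin{remark}
The lengths of the formulas do not accumulate. All earlier rounds are contained
in the single constant $b_i$, and the increase of $d$ in Lemma~\ref{universal} does
not depend on the values of the constants.
\end{remark}

\subsection{From polynomial time to smaller space}

The next lemma is known. Its only nontrivial case is division \cite{CDL}. For
completeness we give a version of the Chinese remainder argument of
\cite{BCH,CDL,HAB}.

\begin{lemma}\label{logspace}
Each bit of the result of an operation of $\calm$ on $n$-bit words can be computed
in space $O(\log n)$.
\end{lemma}

\pf{Lemma \ref{logspace}}
A sum of $n^{O(1)}$ numbers of $n^{O(1)}$ bits can be computed column by column,
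with a carry of $O(\log n)$ bits. This covers $+$ and $\times$. The other
operations are immediate, except for $\lfloor u/v\rfloor$ with $v\ge1$.

Let $\alpha=2u+1$ and $\beta=2^{n+1}v$. Then $0<\alpha/\beta<1$, and the first $n$
binary places of $\alpha/\beta$ form the number $\lfloor u/v\rfloor$. Since $\alpha$
is odd, $\alpha/\beta$ has distance at least $1/\beta>2^{-2n-1}$ from every multiple
of $2^{-n}$. So it suffices to compute $\alpha/\beta$ modulo $1$ with error at most
$2^{-2n-1}$.

Let $J=6(2n+2)$. Split the first $(2n+2)J$ primes into $J$ consecutive blocks of
equal size, with products $Q_1,\dots,Q_J$. These primes have $O(\log n)$ bits, and
$Q_j\ge2^{2n+2}>2\beta$. Multiplying the primes of a block while keeping only
$O(\log n)$ leading bits determines $Q_j$ within a factor $2$. In this way we find
the exponent of a power of two $\lambda_j\ge1$ with
$1/8\le\lambda_j\beta/Q_j\le1$. Define integers by
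$$D_0=1,\quad Y_0=0,\qquad D_j=D_{j-1}Q_j,\quad
Y_j=Y_{j-1}(Q_j-\lambda_j\beta)+\lambda_jD_{j-1}.$$
By induction $1-\beta Y_j/D_j=\prod_{i\le j}(1-\lambda_i\beta/Q_i)$. Hence
$\alpha Y_J/D_J$ differs from $\alpha/\beta$ by at most $(7/8)^J<2^{-2n-2}$. By the
Chinese remainder theorem
$$\frac{\alpha Y_J}{D_J}\equiv\sum_p\frac{\rho_p}{p}\pmod 1,\qquad
\rho_p=\alpha Y_J\,(D_J/p)^{-1}\bmod p,$$
where $p$ runs over the primes dividing $D_J$. Each $\rho_p$ is found in space
$O(\log n)$ by running the recurrence modulo $p$. The $i$th binary place of
$\rho_p/p$ is read off from $2^{i-1}\rho_p\bmod p$. Truncate the $O(n^2)$ fractions
after $O(n)$ places, with total error below $2^{-2n-2}$, and add them column by
column.
\enp{Lemma \ref{logspace}}

\begin{lemma}\label{simulate}
For every polynomial time predicate $A$ there is a Turing machine which decides
$A(\Gamma)$ in space $o(k^3)$ for all tables $\Gamma$ of sufficiently large order $k$.
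\end{lemma}

\pf{Lemma \ref{simulate}}
Apply Lemma~\ref{cook} to $A$, with $w$ as a dummy variable. Then apply
Lemma~\ref{universal} with $a=0$ and $e=c_1k^2$, where the integer $c_1$ depends only
on $A$. By (\ref{decides}) we get a word $b$ such that $A(\Gamma)$ holds iff
$\M_e\models G_e(b)=0$. Any bit of $b$ can be recomputed from $\Gamma$ in space
$O(k^2)$, and for $k\ge c_1$ the term $G_e$ is in the table.

To find a bit of the value at a node of $G_e$, run the algorithm of
Lemma~\ref{logspace} for that node, and make a recursive call whenever it asks for
a bit of an operand. Each level of the recursion takes space $O(k^2)$, and by
(\ref{small}) there are $o(k)$ levels. Testing the bits of $G_e(b)$ one after the
other therefore takes space $o(k^3)$.
\enp{Lemma \ref{simulate}}

\section{The end of the proof of Theorem \ref{main}}

Let $\Gamma$ be a table of large order $k$. Consider the machine described in
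$\Gamma$, running on the input $\Gamma$. A configuration confined to the first
$k^3/2$ work cells consists of a state, two head positions and the contents of
these cells, which is $k^3/2+O(k^2)$ bits in all. We code these configurations by
even numbers less than $V$, with $0$ as the code of the initial one.

Let $f(\Gamma,u)=1$ if $u$ codes an accepting configuration. If $u$ codes a
nonhalting configuration whose successor has a code, let $f(\Gamma,u)$ be that
code. In all other cases, including $u=1$, let $f(\Gamma,u)=u$. This is a single
polynomial time function. A computation which halts within $k^3/2$ work cells
repeats no configuration, so it has fewer than $V$ steps. Such a computation
accepts iff $f_\Gamma^{\,V}(0)=1$.

Let $A$ be the predicate given by Lemma~\ref{collapse} for this $f$. Let $T$ be the
machine given by Lemma~\ref{simulate} for the negation of $A$. Neither $A$ nor $T$
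depends on $k$. Take a table $\Gamma$ of sufficiently large order $k$ which contains
the description of $T$. On the input $\Gamma$ the machine $T$ halts and uses
$o(k^3)$ work cells, hence at most $k^3/2$. Therefore
$$T\mbox{ accepts }\Gamma\quad\mbox{iff}\quad f_\Gamma^{\,V}(0)=1
\quad\mbox{iff}\quad A(\Gamma)\quad\mbox{iff}\quad T\mbox{ rejects }\Gamma,$$
a contradiction.
\enp{Theorems \ref{main} and \ref{qe}}

\section{Random access machines}

\pf{Theorem \ref{ram}}
The program $P$ evaluates $\min(1,F(x,a))$. Suppose that the length and the running
time of $Q_n$ are at most $t$, where $t\ge2$. Following \cite{Ajt13}, we express the
output of $Q_n$ by a term in $a$ of depth $O(t\log t)$.

Cut each instruction into a bounded number of steps. We may then regard the
machine as a memory together with a bounded number of registers, which hold the
input, the output, the instruction pointer and so on. A step reads one cell,
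updates the registers and writes one cell. The address read is a fixed term in the
registers. The new register contents, the address written and the word written
are fixed terms in the registers and the word read. Case distinctions are
available for this purpose, since $p+\min(1,u-v)(q-p)$ equals $p$ if $u=v$ and $q$
otherwise. A step with nothing to write rewrites the cell it has read, and after
halting nothing changes.

At any time the memory is described by a list of $O(t)$ pairs (address, word):
first the program, then the writes in their order. The entries for the program
are terms of depth $O(\log t)$. Reading address $u$ returns the word of the last
pair with address $u$, or $0$ if there is none. For a segment $L$ of the list let
$v_L$ be the result of this search within $L$. Let $h_L$ be $1$ if the address $u$
occurs in $L$, and $0$ otherwise. For a single pair these are fixed terms, and for
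adjacent segments
$$h_{LL'}=\max(h_L,h_{L'}),\qquad v_{LL'}=v_{L'}+(1-h_{L'})v_L .$$
By halving the list repeatedly we see that a step adds $O(\log t)$ to the depth.
So the output is a term of depth $O(t\log t)$.

If Theorem~\ref{ram} failed for a given $\varepsilon$, we could take
$t=\varepsilon\sqrt d/\log d$ for all large $d$. Then $F$ would be decided by terms of
depth at most $c_2\varepsilon\sqrt d$, where $c_2$ is an absolute constant. For
small $\varepsilon$ this contradicts Theorem~\ref{main}.
\enp{Theorem \ref{ram}}

\section{$NP$-completeness}

\pf{Theorem \ref{np}}
The problem is in $NP$, since $F$ can be evaluated in polynomial time. Given a
boolean formula of length $s$, replace its $i$th variable by $x_i=1$ to get a
formula over $\M_2$. Lemma~\ref{universal}, with $a=0$ and $e=O(\log s)$, produces in
polynomial time a word $b\in\M_e$ such that $F(x,b)=0$ is solvable iff the boolean
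formula is satisfiable.
\enp{Theorem \ref{np}}

\end{document}
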